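\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}[theorem]{Main Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathcal E}
\newcommand{\mL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\rh}{\varrho_\epsilon}
\newcommand{\Lay}{\mathcal S_\epsilon}
\newcommand{\Bg}{\mathcal B_\epsilon}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof Of The Spectral Gap For Weighted Laplacians\\
With Nearly Separated Clusters}
\author{Claude}
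\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffmann, Hosseini, Oberai and Stuart described the low-lying spectrum of a
three-parameter family of weighted Laplacians whose density concentrates on two
clusters. We derive their main result from a single weighted Poincar\'e
inequality, which needs only the ordinary Poincar\'e inequality and integration
along normal lines. The argument applies to any number of clusters, and it gives
the sharp rates that they conjectured. Their statement needs a correction,
because its hypotheses allow the density to form small islands next to a
cluster. We assume a lower bound on the density that the original proof also
uses. We then recover each of the original estimates for every choice of
parameters for which it is true. For the remaining parameters we give a
counterexample, and we prove the estimate under a condition that rules out such
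islands.
\end{abstract}

\section{Introduction}

\subsection{Overview}

We consider the operators
\begin{equation}\label{eq:L}
\left\{
\begin{aligned}
&\mL_\eps u:=-\frac1{\rh^p}\operatorname{div}\Big(\rh^q\,\nabla\frac{u}{\rh^r}\Big)
 &&\text{in }\Z,\\
&\rh^q\,\frac{\partial}{\partial n}\frac{u}{\rh^r}=0&&\text{on }\partial\Z,
\end{aligned}
\right.
\end{equation}
where $\Z\subset\R^d$ is bounded and the density $\rh$ concentrates on $K\ge2$
disjoint clusters as $\eps\downarrow0$. They are the continuum counterparts of
the graph Laplacians used in spectral clustering, with $(p,q,r)$ recording the
normalization. For $K=2$, the main result of Hoffmann, Hosseini, Oberai and
Stuart \cite[Main Result~1.1]{HHOS} estimates the first three eigenvalues of
$\mL_\eps$ and shows that the second eigenfunction, the Fiedler vector,
identifies the clusters. This article does two things.
\begin{enumerate}
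\item It gives a short proof of that result, with sharp eigenvalue rates and for
all $K$.
\item It shows by example where the result fails as printed, and hence why we
add conditions on the density near the clusters.
\end{enumerate}

\subsection{Literature Review}

The precise form of the result in \cite{HHOS} consists of Theorem~3.2,
Corollary~3.3 and Theorem~3.4 there. (We quote numbering and hypotheses from the
arXiv version.) Its proof passes through nine lemmas and propositions and a
weighted Cheeger inequality. Isoperimetric estimates give spectral gaps on two
subdomains, and these gaps are joined by means of an approximate Fiedler vector,
cut off at an auxiliary scale $\eps^\beta$. The resulting rates are weaker than
those observed numerically, which are recorded as \cite[Conjecture~1.2]{HHOS}.
We know of no other proof. Related results for mixture models, with
$(p,q,r)=(1,1,0)$, are in \cite{GHH}.

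Our method is closest to work on high-contrast media. Galvis and Efendiev
\cite{GE} showed that, when the same weight appears in the energy and in the
norm, each highly conducting inclusion contributes one small eigenvalue and the
next eigenvalue is bounded below independently of the contrast. From that
literature we take the idea of imposing one mean-value constraint per inclusion
and applying unweighted Poincar\'e inequalities. That monotonicity of a weight,
up to a constant factor, yields a uniform Poincar\'e inequality is the theme of
Pechstein and Scheichl \cite{PS}; see also \cite{DK}. For piecewise constant
coefficients and one inclusion, with independent contrasts in the energy and the
norm, much finer asymptotics are available \cite{CDN}. What has to be added for
\eqref{eq:L} is the treatment of a shrinking transition layer, and a comparison
that reduces all $(p,q,r)$ to the case of a single weight.

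From \cite{HHOS} we keep three standard devices: the substitution $u=\rh^rf$,
cut-off functions in the min-max principle, and the eigenfunction expansion that
turns a spectral gap into an estimate on the Fiedler vector. We use none of the
results of that paper.

\subsection{Our Contributions}

Suppose that $\rh$ is of order $1$ on the clusters, of order $\eps$ at distance
greater than $\eps$ from them, and between these two orders in the remaining
layer. Let $(\sigma_{j,\eps},\varphi_{j,\eps})$ be the eigenpairs of $\mL_\eps$,
in increasing order.

\begin{mainresult}\label{main}
Let $q>0$ and $p+r>0$, and put $m=\min\{q,p+r\}$.
\begin{enumerate}[(i)]
\item $\sigma_{1,\eps}=0$, and $\varphi_{1,\eps}$ is a multiple of $\rh^r$.
\item $\sigma_{2,\eps},\dots,\sigma_{K,\eps}\asymp\eps^q$. For two clusters
$\Z^1,\Z^2$ of equal size, $\varphi_{2,\eps}$ is a multiple of
$\rh^r(\mathbf 1_{\Z^1}-\mathbf 1_{\Z^2})$ up to a squared weighted $L^2$ error
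$\mathcal O(\eps^{\min\{1,m\}})$.
\item $\sigma_{K,\eps}/\sigma_{K+1,\eps}=\mathcal O(\eps^{\min\{m,2\}})$. If
$m\le2$, or if $\rh$ decreases across the layer, then
\[
\sigma_{K+1,\eps}\asymp\eps^{q-m},\qquad
\sigma_{K,\eps}/\sigma_{K+1,\eps}\asymp\eps^m,
\]
so that the spectral gap is uniform exactly when $q\le p+r$.
\end{enumerate}
\end{mainresult}

Our first contribution is the proof. It has one lemma, its test functions do not
depend on $\eps$, and it treats the regimes $q<p+r$, $q=p+r$ and $q>p+r$
together. It involves no isoperimetry and no auxiliary scale.

Our second contribution concerns the hypotheses. The lower bound
$\rh\gtrsim\eps$ in the layer is used in \cite{HHOS} but is not among the
assumptions listed there. We show that without it the result fails for every
$(p,q,r)$. Even with it, the exponent $\min\{m,2\}$ cannot be improved, and the
uniform gap asserted in \cite{HHOS} for $q=p+r$ can fail when $q>2$. The
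unnormalized, normalized and random walk Laplacians all have $q=2$ and are not
affected by this second point.

\subsection{Outline}

Section~\ref{sec:set} fixes notation and assumptions. Section~\ref{sec:state}
states the theorems and compares them with \cite{HHOS}. The proofs are in
Section~\ref{sec:proofs}, and Section~\ref{sec:con} concludes.

\section{The Set-Up}\label{sec:set}

\subsection{Preliminaries}

Throughout,
\[
q>0,\qquad s:=p+r>0,\qquad m:=\min\{q,s\},
\]
and $\eps>0$ is sufficiently small. We write $a\lesssim b$ if $a\le Cb$ with $C$
independent of $\eps$ and of the function or point in question, and $a\asymp b$
if $a\lesssim b\lesssim a$.

\begin{assumption}\label{A:sets}
The sets $\Z,\Z^1,\dots,\Z^K\subset\R^d$, $K\ge2$, are nonempty, bounded, open
and connected, with $C^{1,1}$ boundaries. The closures of the clusters $\Z^k$
are pairwise disjoint and lie in $\Z$. We put $\Z':=\Z^1\cup\dots\cup\Z^K$.
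\end{assumption}

For each $\eps$, the density $\rh$ is bounded above and below by positive
constants. Set
\[
\E(f):=\int_\Z|\nabla f|^2\rh^q\,dx,\qquad
\langle f,g\rangle:=\int_\Z fg\,\rh^s\,dx,\qquad \|f\|^2:=\langle f,f\rangle .
\]
The substitution $u=\rh^rf$ turns $\mL_\eps u=\sigma u$ into the Neumann problem
$-\operatorname{div}(\rh^q\nabla f)=\sigma\rh^sf$, understood weakly in
$H^1(\Z)$. We write $\varphi_{j,\eps}=\rh^rf_j$ with $\|f_j\|=1$. Three
classical facts will be used.

\medskip\noindent\textbf{Spectral theorem and min-max principle}
\cite[Ch.~4]{Davies}. The $f_j$ can be chosen to form an orthonormal basis for
$\langle\cdot,\cdot\rangle$. Then
$\E(f)=\sum_j\sigma_{j,\eps}\langle f,f_j\rangle^2$ for $f\in H^1(\Z)$, and
\begin{equation}\label{eq:minmax}
\sigma_{j,\eps}=\min_{\substack{V\subset H^1(\Z)\\ \dim V=j}}\
\max_{0\ne f\in V}\frac{\E(f)}{\|f\|^2}.
\end{equation}
In particular, if $\E(f)\ge\lambda\|f\|^2$ for all $f$ satisfying $j$ given
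homogeneous linear constraints, then $\sigma_{j+1,\eps}\ge\lambda$.

\medskip\noindent\textbf{Poincar\'e inequality} \cite[\S5.8.1]{Evans}. If
$\Omega$ is a bounded connected open set with $C^1$ boundary and
$A\subset\Omega$ has positive measure, then
\begin{equation}\label{eq:P}
\int_\Omega f^2\le C(\Omega,A)\int_\Omega|\nabla f|^2
\qquad\text{for all }f\in H^1(\Omega)\text{ with }\int_Af=0 .
\end{equation}
The usual case $A=\Omega$ implies the general one, since the mean $\bar f$ of
$f$ over $\Omega$ satisfies $|A|\bar f^2\le\int_A(f-\bar f)^2$.

\medskip\noindent\textbf{Normal coordinates} (\cite[\S4]{Federer}; see also
\cite[Lemma~2.2]{Gerner}). Let $n$ be the outer unit normal of the $C^{1,1}$ set
$\Z'$. For small $t_0>0$, the map $(y,t)\mapsto y+tn(y)$ is bi-Lipschitz from
$\partial\Z'\times(-t_0,t_0)$ onto the $t_0$-neighborhood of $\partial\Z'$, and
$t$ is the signed distance to $\partial\Z'$, negative in $\Z'$. Thus
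$dx\asymp dS(y)\,dt$ on this neighborhood.

\subsection{Perturbations Of Densities}

We divide $\Z$ into $\overline{\Z'}$, a layer $\Lay$ and a background $\Bg$:
\[
\Lay:=\{x:0<\dist(x,\Z')\le\eps\},\qquad \Bg:=\{x\in\Z:\dist(x,\Z')>\eps\}.
\]
Normal coordinates show that $|\Lay|\lesssim\eps$.

\begin{assumption}\label{A:rho}
The densities $\rh$ are Borel functions such that
\begin{enumerate}[(a)]
\item $\rh\asymp1$ on $\overline{\Z'}$, $\ \rh\asymp\eps$ on $\Bg$, and
$\rh\lesssim1$ on $\Lay$;
\item $\rh\gtrsim\eps$ on $\Lay$.
\end{enumerate}
\end{assumption}

Hence $\eps\lesssim\rh\lesssim1$ on all of $\Z$. The next assumption is needed
only for the Fiedler vector.

\begin{assumption}\label{A:two}
$K=2$, and there is a fixed function $\varrho_0\asymp1$ on $\Z'$ with
\[
\int_{\Z'}|\rh-\varrho_0|\lesssim\eps,\qquad
\int_{\Z^1}\varrho_0^s=\int_{\Z^2}\varrho_0^s .
\]
\end{assumption}

\begin{remark}\label{rem:H}
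The hypotheses of \cite{HHOS} are Assumption~\ref{A:sets} with $K=2$, a
Poincar\'e inequality on $\mathcal B_{\eps_0}$ for a small $\eps_0$, and the
following. The functions $\varrho_0$ and $\rh$ are smooth positive probability
densities on $\overline{\Z'}$ and $\overline\Z$ respectively, and $\varrho_0^s$
gives the clusters equal mass. On $\overline{\Z'}$, the difference
$\rh-\varrho_0$ and its derivatives are $\mathcal O(\eps)$. On $\Bg$, $\rh$
equals a fixed constant times $\eps$. On $\Lay$, $|\nabla\rh|\lesssim\eps^{-1}$.

These imply Assumptions~\ref{A:rho}(a) and~\ref{A:two}; the upper bound in the
layer follows from the gradient bound. Assumption~\ref{A:rho}(b) enters in the
proof of \cite[Proposition~6.7]{HHOS}, where the infimum of $\rh$ over a
neighborhood of a cluster is taken to be its background value.
\end{remark}

Finally, we record the largest factor by which the density rises on the way out
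of a cluster:
\begin{equation}\label{eq:R}
R_\eps:=\sup\Big\{\frac{\rh(y+tn(y))}{\rh(y+\tau n(y))}:\
y\in\partial\Z',\ -\eps<\tau\le t<\eps\Big\}.
\end{equation}
Assumption~\ref{A:rho} gives $R_\eps\lesssim\eps^{-1}$. If $\rh$ is
non-increasing along outer normals in $\Lay$, then $R_\eps\lesssim1$, because
the quotients with $\tau\le0$ are bounded by Assumption~\ref{A:rho}(a).

\begin{example}\label{ex:moll}
The model density of \cite[Example~2.8]{HHOS} is the normalization of
$\eps+g_\eps*\varrho_0$, where $g_\eps$ is the standard mollifier and
$\varrho_0$ is extended by zero. It is comparable to
$\eps+g_\eps*\mathbf 1_{\Z'}$, so it satisfies Assumption~\ref{A:rho}. Within a
fixed distance of any $y\in\partial\Z'$, the set $\Z'$ is a subgraph in the
direction $n(y)$. Hence $g_\eps*\mathbf 1_{\Z'}(y+tn(y))$ is non-increasing for
$|t|<\eps$, and $R_\eps\lesssim1$.
\end{example}

\section{Spectral Analysis: Statement Of Theorems}\label{sec:state}

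\subsection{Nearly Separated Clusters}

\begin{theorem}[Low-lying eigenvalues]\label{thm:values}
Under Assumptions~\ref{A:sets} and~\ref{A:rho}:
\begin{enumerate}[(i)]
\item $\sigma_{1,\eps}=0$ and
$\varphi_{1,\eps}=\big(\int_\Z\rh^s\big)^{-1/2}\rh^r$;
\item $\sigma_{j,\eps}\asymp\eps^q$ for $2\le j\le K$;
\item $\displaystyle
\frac{\eps^{q-m}}{1+\eps^2R_\eps^m}\lesssim\sigma_{K+1,\eps}\lesssim\eps^{q-m}$.
\end{enumerate}
\end{theorem}

Only the lower bound in (iii) takes any work, and it is the subject of
Lemma~\ref{lem:key}. Since $R_\eps\lesssim\eps^{-1}$, we have
$\eps^m(1+\eps^2R_\eps^m)\lesssim\eps^m+\eps^2$, which gives the following.

\begin{corollary}[Spectral gaps]\label{cor:gap}
Under Assumptions~\ref{A:sets} and~\ref{A:rho},
\begin{equation}\label{eq:always}
\sigma_{K+1,\eps}\gtrsim\eps^{q-\min\{m,2\}},\qquad
\sigma_{K,\eps}/\sigma_{K+1,\eps}\lesssim\eps^{\min\{m,2\}}.
\end{equation}
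Suppose in addition that
\begin{equation}\label{eq:noisland}
\eps^2R_\eps^m\lesssim1,
\end{equation}
which is automatic if $m\le2$ or if $R_\eps\lesssim1$. Then
$\sigma_{K+1,\eps}\asymp\eps^{q-m}$ and
$\sigma_{K,\eps}/\sigma_{K+1,\eps}\asymp\eps^m$. In particular
$\sigma_{K+1,\eps}-\sigma_{K,\eps}\asymp1$ when $q\le s$.
\end{corollary}

\begin{theorem}[Fiedler vector]\label{thm:vector}
Let Assumptions~\ref{A:sets}, \ref{A:rho} and~\ref{A:two} hold. Let $\psi$ be
either of the functions
\[
\mathbf 1_{\Z^1}-\mathbf 1_{\Z^2},\qquad
(\varrho_0/\rh)^r(\mathbf 1_{\Z^1}-\mathbf 1_{\Z^2}),
\]
taken to be zero outside $\Z'$. Then
\begin{equation}\label{eq:angle}
0\le1-\Big\langle\frac{\varphi_{2,\eps}}{\rh^r},\frac{\psi}{\|\psi\|}\Big\rangle^2
\lesssim\eps^{\min\{1,m\}}.
\end{equation}
\end{theorem}

The first choice of $\psi$ gives the formula in \cite[Main Result~1.1(ii)]{HHOS},
and the second gives the quantity estimated in \cite[Theorem~3.4]{HHOS}.
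Condition \eqref{eq:noisland} is not needed here.

\subsection{Comparison With The Original Statement}

Let $K=2$ and put $\gamma:=m-|q-s|\le m$. Thus $\gamma=2s-q$ if $q\ge s$, and
$\gamma=2q-s$ if $q\le s$. In the table, $\beta\in(0,1)$ is arbitrary; the
summary in \cite[Main Result~1.1]{HHOS} omits it.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & Stated in \cite{HHOS} & Proved here\\ \hline
$\sigma_{2,\eps}\lesssim$ & $\eps^{q-\beta}$ & $\eps^q$\\ \hline
$\sigma_{3,\eps}\lesssim$ & $\eps^{q-s-2\beta}$ if $q>s$, else $1$
 & $\eps^{q-s}$ if $q>s$, else $1$\\ \hline
error in \eqref{eq:angle} $\lesssim$ & $\eps^{\min\{1/2,\,s/2,\,\gamma-\beta\}}$
 & $\eps^{\min\{1,m\}}$\\ \hline
$\sigma_{3,\eps}\gtrsim$ & $\eps^{q-\gamma}$
 & $\eps^{q-\min\{m,2\}}$; $\ \eps^{q-m}$ under \eqref{eq:noisland}\\ \hline
$\sigma_{2,\eps}/\sigma_{3,\eps}\lesssim$ & $\eps^{\gamma-\beta}$
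 & $\eps^{\min\{m,2\}}$; $\ \eps^{m}$ under \eqref{eq:noisland}\\ \hline
\end{tabular}
\end{center}

In the first three rows our estimates imply the original ones for all
parameters. In the last two rows they do so whenever $\gamma\le2$, and for all
parameters under \eqref{eq:noisland}. Under that condition they also prove
\cite[Conjecture~1.2]{HHOS}, which asks for $\sigma_{K,\eps}\asymp\eps^q$ and
$\sigma_{K,\eps}/\sigma_{K+1,\eps}\asymp\eps^m$. The next proposition shows that
the last two original estimates are false for every choice of parameters with
$\gamma>2$, and that Assumption~\ref{A:rho}(b) can never be dropped.

\begin{proposition}[Islands in the layer]\label{prop:counter}
Let $q,s>0$ and $d=K=2$. For each of the following there is a family $\rh$ that
has this property and satisfies all the hypotheses of \cite{HHOS} listed in
Remark~\ref{rem:H}.
\begin{enumerate}[(i)]
\item Assumption~\ref{A:rho}(b) holds, $\sigma_{3,\eps}\lesssim\eps^{q-2}$, and
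$\sigma_{2,\eps}/\sigma_{3,\eps}\gtrsim\eps^2$.
\item Assumption~\ref{A:rho}(b) fails, $\sigma_{3,\eps}\to0$ faster than every
power of $\eps$, and the inner product in \eqref{eq:angle} tends to $0$.
\end{enumerate}
\end{proposition}

\section{Spectral Analysis: Proofs}\label{sec:proofs}

Subsections~\ref{ssec:values} and~\ref{ssec:vector} contain the whole proof of
Main Result~\ref{main}. Subsection~\ref{ssec:counter} constructs the
counterexamples.

\subsection{Proof Of Theorem~\ref{thm:values}}\label{ssec:values}

We work with the single weight $w:=\rh^m$. Because $\eps\lesssim\rh\lesssim1$
and $m\le q,s$, it lies between the two weights of the problem:
\begin{equation}\label{eq:between}
\rh^s\lesssim w\lesssim\eps^{m-q}\rh^q .
\end{equation}

\begin{lemma}\label{lem:key}
If $f\in H^1(\Z)$ and $\int_{\Z^k}f=0$ for $k=1,\dots,K$, then
\[
\int_\Z f^2w\lesssim(1+\eps^2R_\eps^m)\int_\Z|\nabla f|^2w .
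\]
\end{lemma}

\begin{proof}
\emph{Clusters.} Here $w\asymp1$, so \eqref{eq:P} on each $\Z^k$ gives
\begin{equation}\label{eq:clusters}
\int_{\Z'}f^2w\asymp\int_{\Z'}f^2\lesssim\int_{\Z'}|\nabla f|^2w .
\end{equation}

\emph{Background.} We have $w\lesssim\eps^m$ on $\Bg$ and $w\gtrsim\eps^m$
everywhere. So \eqref{eq:P}, with $\Omega=\Z$ and $A=\Z^1$, gives
\begin{equation}\label{eq:background}
\int_{\Bg}f^2w\lesssim\eps^m\int_\Z f^2\lesssim\eps^m\int_\Z|\nabla f|^2
\lesssim\int_\Z|\nabla f|^2w .
\end{equation}

\emph{Layer.} We claim that every $f\in H^1(\Z)$ satisfies
\begin{equation}\label{eq:layer}
\int_{\Lay}f^2w\lesssim\int_{\Z'}f^2+\eps^2R_\eps^m\int_\Z|\nabla f|^2w .
\end{equation}
By density we may take $f$ smooth. Fix $y\in\partial\Z'$, and let $F(t)$ and
$W(t)$ be the values of $f$ and $w$ at $y+tn(y)$. For $0<t<\eps$, the
fundamental theorem of calculus and the Cauchy--Schwarz inequality give
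\[
F(t)^2\le2F(t-\eps)^2+2\eps\int_{t-\eps}^tF'(\tau)^2\,d\tau .
\]
Multiply by $W(t)$. Use $W(t)\lesssim1$ in the first term and
$W(t)\le R_\eps^mW(\tau)$ in the second, and integrate in $t$:
\[
\int_0^\eps F^2W\,dt\lesssim\int_{-\eps}^0F^2\,dt
+\eps^2R_\eps^m\int_{-\eps}^{\eps}(F')^2W\,dt .
\]
Since $|F'|\le|\nabla f|$ and $dx\asymp dS\,dt$, integration in $y$ yields
\eqref{eq:layer}. The lemma follows by adding
\eqref{eq:clusters}--\eqref{eq:layer} and using \eqref{eq:clusters} once more
to bound $\int_{\Z'}f^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
(i) The form $\E$ is nonnegative and vanishes exactly on the constants.

(ii) Fix $\chi_1,\dots,\chi_K\in C^\infty(\overline\Z)$, independent of $\eps$,
with $\chi_k=1$ near $\overline{\Z^k}$ and $\chi_k=0$ near the closures of the
other clusters. For small $\eps$ their gradients vanish outside $\Bg$. Hence,
for $a\in\R^K$,
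\begin{equation}\label{eq:cutoff}
\E\Big(\sum_ka_k\chi_k\Big)\lesssim\eps^q|a|^2,\qquad
\Big\|\sum_ka_k\chi_k\Big\|^2\gtrsim|a|^2,
\end{equation}
and \eqref{eq:minmax} gives $\sigma_{K,\eps}\lesssim\eps^q$. Conversely, if
$\int_\Z f=0$ then
$\|f\|^2\lesssim\int_\Z f^2\lesssim\int_\Z|\nabla f|^2\lesssim\eps^{-q}\E(f)$ by
\eqref{eq:P}. So $\sigma_{2,\eps}\gtrsim\eps^q$.

(iii) By Lemma~\ref{lem:key} and \eqref{eq:between}, the $K$ constraints
$\int_{\Z^k}f=0$ imply
\[
\|f\|^2\lesssim(1+\eps^2R_\eps^m)\,\eps^{m-q}\,\E(f).
\]
This gives the lower bound. For the upper bound, note that
$\E(f)\lesssim\|f\|^2$ on any fixed $(K+1)$-dimensional subspace of
$C_c^\infty(\Z')$, and that $\E(f)\lesssim\eps^{q-s}\|f\|^2$ on any such
subspace of $C_c^\infty(\Z\setminus\overline{\Z'})$. By \eqref{eq:minmax},
$\sigma_{K+1,\eps}\lesssim\min\{1,\eps^{q-s}\}=\eps^{q-m}$.
\end{proof}

\subsection{Proof Of Theorem~\ref{thm:vector}}\label{ssec:vector}

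Put $\eta:=\eps^{\min\{1,m\}}$, and expand
$\chi:=\chi_1-\chi_2=\sum_jc_jf_j$. By \eqref{eq:cutoff} and \eqref{eq:always},
\[
\sum_{j\ge3}c_j^2\le\frac{\E(\chi)}{\sigma_{3,\eps}}
\lesssim\eps^{\min\{m,2\}}\le\eta .
\]
Outside the clusters $\chi$ is bounded, and
$\int_{\Z\setminus\Z'}\rh^s\lesssim|\Lay|+\eps^s\lesssim\eta$. On the clusters
$\chi=\mathbf 1_{\Z^1}-\mathbf 1_{\Z^2}$, so $\int_{\Z'}\chi\varrho_0^s=0$.
There we also have $\rh\asymp\varrho_0\asymp1$, so $|\rh^s-\varrho_0^s|$ and
$|\psi-\chi|^2$ are both $\lesssim|\rh-\varrho_0|$. As $f_1$ is a constant of
order one,
\[
|c_1|+\|\psi-\chi\|^2\lesssim\int_{\Z'}|\rh-\varrho_0|
+\int_{\Z\setminus\Z'}\rh^s\lesssim\eta .
\]
The two displays give $\|\psi-c_2f_2\|^2\lesssim\eta$. Since $\|\psi\|\asymp1$,
\[
1-\Big\langle f_2,\frac\psi{\|\psi\|}\Big\rangle^2
=\min_{c\in\R}\frac{\|\psi-cf_2\|^2}{\|\psi\|^2}\lesssim\eta ,
\]
which is \eqref{eq:angle}.\qed

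\subsection{Proof Of Proposition~\ref{prop:counter}}\label{ssec:counter}

Let $\Z\subset\R^2$ be the disc of radius $5$ about the origin, let $\Z^1,\Z^2$
be the unit discs about $(\pm2,0)$, and let $\varrho_0=1/(2\pi)$ on $\Z'$. We
place islands at the two points $x_1,x_2=\pm(3+\eps/2,0)$. Fix a smooth
$\theta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.
Put $h:=\eps/16$ and $\theta_{k,j}(x):=\theta(|x-x_k|/h-j)$. For
$0<\delta\le\eps$ define
\[
\rh:=\eps+a_\eps\,\theta\big(\dist(\cdot,\Z')/h\big)
+\sum_{k=1}^2\big(\theta_{k,1}-(\eps-\delta)\,\theta_{k,3}\big),
\]
where $a_\eps=1/(2\pi)+\mathcal O(\eps)$ makes the total mass one. The sum is
supported in the discs $|x-x_k|\le4h$, which lie in $\Lay$ and miss the support
of the second term. The function $\rh$ is smooth, equals $\eps+a_\eps$ on
$\overline{\Z'}$ and $\eps$ on $\Bg$, and satisfies $\rh\ge\delta$ and
$|\nabla\rh|\lesssim\eps^{-1}$. The set $\mathcal B_{\eps_0}$ is smooth and
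connected. So all the hypotheses in Remark~\ref{rem:H} hold. Moreover,
\[
\rh\ge1\quad\text{for }|x-x_k|\le h,\qquad
\rh=\delta\quad\text{for }2h\le|x-x_k|\le3h .
\]
For $f=b_0+b_1\theta_{1,2}+b_2\theta_{2,2}$ it follows that
\[
\E(f)\lesssim\delta^q(b_1^2+b_2^2),\qquad
\|f\|^2\gtrsim b_0^2+\eps^2\sum_{k=1}^2(b_0+b_k)^2\gtrsim\eps^2(b_1^2+b_2^2),
\]
with constants independent of $\delta$. By \eqref{eq:minmax},
$\sigma_{3,\eps}\lesssim\delta^q\eps^{-2}$.

(i) Take $\delta=\eps$. Then Assumption~\ref{A:rho}(b) holds,
$\sigma_{3,\eps}\lesssim\eps^{q-2}$, and $\sigma_{2,\eps}\asymp\eps^q$ by
Theorem~\ref{thm:values}(ii).

(ii) Take $\delta=e^{-1/\eps}$. Then $\sigma_{2,\eps}\le\sigma_{3,\eps}\to0$
faster than every power of $\eps$. The convex hull $U$ of $\Z'$ misses the discs
$|x-x_k|\le4h$, so $\rh\ge\eps$ on $U$. If $c$ is the mean of $f_2$ over $U$,
then \eqref{eq:P} gives
\[
\int_U(f_2-c)^2\lesssim\eps^{-q}\E(f_2)=\eps^{-q}\sigma_{2,\eps}\to0 .
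\]
For either choice of $\psi$, the function $\psi\rh^s$ is a bounded constant
times $\mathbf 1_{\Z^1}-\mathbf 1_{\Z^2}$. Therefore
$\langle f_2,\psi\rangle=\langle f_2-c,\psi\rangle\to0$, while
$\|\psi\|\asymp1$.\qed

\section{Conclusions}\label{sec:con}

The gap in the low-lying spectrum of $\mL_\eps$ comes from one Poincar\'e
inequality for the weight $\rh^{\min\{q,p+r\}}$, and the distinction between
$q\le p+r$ and $q>p+r$ comes from the pointwise comparison \eqref{eq:between}.
This gives the main result of \cite{HHOS} in corrected form, with sharp
eigenvalue rates and for any number of clusters. As long as the density does not
fall below the order of the background, its shape in the transition layer can
change these rates only when $\min\{q,p+r\}>2$. In that range an island of
diameter $\eps$ can produce an additional small eigenvalue, and condition
\eqref{eq:noisland} excludes this.

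\end{document}
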